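\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A note on the existence of stable sheaves on Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof, valid in every characteristic, of Yoshioka's
criterion for an Enriques surface to carry a stable sheaf with a given
primitive Mukai vector.
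\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of any characteristic and
$X$ is an Enriques surface over $k$, classical ($K_X\ne0$) or not ($K_X=0$).
A coherent sheaf $E$ of rank $r$ and determinant $L\in\Pic(X)$ has Mukai vector
$v(E)=(r,L,\frac s2)$, where $\chi(E)=\frac{r+s}2$.
The pairing $\langle(r,L,a),(r',L',a')\rangle=(L,L')-ra'-r'a$ satisfies
$\langle v(E),v(F)\rangle=-\chi(E,F)$.
We write $M_H(v)$ for the moduli space of Gieseker $H$-stable sheaves with
Mukai vector $v$. A \emph{nodal cycle} is an effective divisor $D$ with
$(D^2)=-2$ and $H^1(\cO_D)=0$. Greatest common divisors are taken in
$\Num(X)$, and congruences modulo $2$ are taken in $\Pic(X)$.

\begin{thm}[{Yoshioka \cite[Thm.~1.1]{Y3}}]\label{thm:main}
Let $v=(r,L,\frac s2)$, where $r>0$ and $r+s$ is even. Suppose that $v$ is
primitive, that is, $\gcd(r,L,\frac{r+s}2)=1$, and put $\ell=\gcd(r,L,s)$.
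For general $H$, the space $M_H(v)$ is non-empty precisely in the following cases:
\begin{enumerate}
\item[(i)] $\ell=1$ and $\langle v^2\rangle\ge-1$;
\item[(ii)] $\ell=2$ and $\langle v^2\rangle\ge2$;
\item[(iii)] $\ell=2$, $\langle v^2\rangle=0$ and $L\equiv\frac r2K_X \bmod 2$;
\item[(iv)] $\langle v^2\rangle=-2$ and $L\equiv D+\frac r2K_X \bmod 2$
for some nodal cycle $D$.
\end{enumerate}
\end{thm}

For classical surfaces this combines work of Kim \cite{Kim1}, \cite{Kim2},
Yoshioka \cite{Y1}, \cite{Y2}, Hauzer \cite{Ha} and Nuer \cite{N}.
There the rank is lowered by a Fourier--Mukai transform together with the
invariance of virtual Hodge polynomials or point counts, and nodal surfaces are
reached by deformation. In \cite{Y3}, cases (i)--(iii) on a non-classical
surface are deduced from characteristic $0$ by the lifting theorem \cite{Lie},
and (iv) is reduced to an extension of Kim's results in rank $2$.

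The proof below works on $X$ itself and assumes no earlier case of the theorem.
It uses no lifting, deformation theory, derived equivalence or counting
invariant, and no Kodaira-type vanishing theorem. It has three steps.
\begin{enumerate}
\item One lemma on universal extensions (Lemma \ref{lem:refl}) shows both that
existence is independent of the polarization and that it is preserved by the
reflection in $\cO_X$.
\item Euclid's algorithm, run along one nef isotropic class, lowers the rank to
$1$ or $2$. It works equally on nodal and unnodal surfaces.
\item In rank $2$ we write down a stable extension. For $\ell=1$ we choose $L$
of least degree subject to one inequality, and this choice also produces the
nodal cycle in (iv).
\end{enumerate}

Several ideas are borrowed. Lemma \ref{lem:refl} is modelled on the reflection
functors for preprojective algebras \cite{BK}, \cite{SY}; numerically it is the
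spherical twist or the $(-1)$-reflection of \cite{Y1}.
The induction in Proposition \ref{prop:theta} follows the pattern of
Kac \cite{Kac}, which appears for Bridgeland walls in \cite{BaM} and \cite{NY};
see also \cite{Bo} for K3 surfaces. The comparison of polarizations through
twisted stability is that of Matsuki and Wentworth \cite{MW}.
Lowering the rank by twists and reflections goes back to \cite{Y1}, \cite{Ha},
\cite{Y2}. The bundle attached to a nodal cycle, and the use of
Lemma \ref{lem:lattice}~(2) in rank $2$, come from \cite{Kim1} and \cite{Y3}.
We prove everything that we need from these papers.

\subsection{Preliminaries}

Put $K=K_X$. We use the following facts (\cite{BM}, \cite{CD}, \cite{I}):
$\chi(\cO_X)=1$, the torsion subgroup of $\Pic(X)$ is $\{0,K\}$, and
$\Num(X)=\Pic(X)/\Z K$ is the even unimodular lattice $U\oplus E_8(-1)$.

\begin{lem}\label{lem:lattice}
\begin{enumerate}
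\item There is a nef primitive class $f$ with $(f^2)=0$.
\item \textup{(\cite[Cor.~2.7.1]{CD})} If $(L^2)>0$, there is a class $e$ with
$(e^2)=0$ and $0<(L,e)\le\sqrt{(L^2)}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take an isotropic $f$ of least positive degree for some ample divisor.
It is primitive. If $(f,C)<0$ for an irreducible curve $C$, then $(C^2)=-2$,
and $f+(f,C)C$ is isotropic of smaller positive degree. So $f$ is nef.

(2) Take an isotropic $e$ with $d=(L,e)>0$ minimal, and an isotropic $e'$ with
$(e,e')=1$. Write $L=de'+be+\lambda$ with
$\lambda\in\{e,e'\}^\perp\cong E_8(-1)$. For $\eta\in\{e,e'\}^\perp$, replacing
$e'$ by $e'+\eta-\frac{(\eta^2)}2e$ changes $\lambda$ to $\lambda-d\eta$
modulo $e$. As $E_8$ has covering radius $1$ \cite[Ch.~4]{CS}, we may assume
$(\lambda^2)\ge-d^2$. Since $b=(L,e')\ge d$, we get
$(L^2)=2bd+(\lambda^2)\ge d^2$.
\end{proof}

For an ample class $H$, a class $\alpha\in\Num(X)_\R$ and a sheaf (or Mukai
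vector) $E$ of positive rank, put
$$
\mu_H(E)=\frac{(c_1(E),H)}{\rk E},\qquad
\nu_\alpha(E)=\frac{\chi(E)+(c_1(E),\alpha)}{\rk E}.
$$
A torsion free sheaf $E$ is \emph{$(H,\alpha)$-semistable} (resp.\ \emph{stable})
if the pair $(\mu_H,\nu_\alpha)$ of each non-zero proper subsheaf is at most
(resp.\ less than) that of $E$ in the lexicographic order.
For $\alpha=0$ this is Gieseker's notion.
Let $\cC(H,\alpha,v)$ consist of $0$ and the $(H,\alpha)$-semistable sheaves
having the same pair $(\mu_H,\nu_\alpha)$ as $v$. As usual, this category is
closed under kernels, cokernels, extensions and $\otimes\,\cO_X(K)$. It has
finite length, and its simple objects are the stable sheaves in it.
By Schur's lemma and Serre duality, a stable sheaf $E$ has $\chi(E,E)\le2$,
that is, $\langle v(E)^2\rangle\ge-2$.

Fix $v$ of rank $r>0$ and a set $I$ of real ample classes. Let $W(I)$ be the set
of vectors $v(F)$, where $F$ is a saturated subsheaf of a $\mu_H$-semistable
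sheaf $E$ with $H\in I$, $v(E)=v$, $0<\rk F<r$ and $\mu_H(F)=\mu_H(E)$.

\begin{lem}\label{lem:finite}
If $I$ is compact, then $W(I)$ is finite.
\end{lem}

\begin{proof}
For vectors $a,b$ of positive ranks $r_a,r_b$, put
$\xi=c_1(a)/r_a-c_1(b)/r_b$. Then
\begin{equation}\label{eq:sum}
\frac{\langle(a+b)^2\rangle}{r_a+r_b}
=\frac{\langle a^2\rangle}{r_a}+\frac{\langle b^2\rangle}{r_b}
-\frac{r_ar_b}{r_a+r_b}(\xi^2).
\end{equation}
If $\mu_H(a)=\mu_H(b)$, then $(\xi^2)\le0$ by the Hodge index theorem.
By induction on the rank, every $\mu_H$-semistable $F$ therefore has
$\langle v(F)^2\rangle/\rk F\ge-2\rk F$.
Now take $a=v(F)\in W(I)$ and $b=v(E/F)$. By \eqref{eq:sum},
$\langle a^2\rangle$ and $(\xi^2)$ are bounded. The forms on $H^\perp$, $H\in I$,
are uniformly negative definite, so there are finitely many $\xi$, and hence
finitely many $a$.
\end{proof}

Let $v$ be primitive. Then no element of $W(I)$ is numerically proportional
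to $v$. So for $H$ outside a locally finite union of hyperplanes, every Gieseker
semistable sheaf with Mukai vector $v$ is stable. This is the only property of a
general $H$ that we use.

\section{Reflections}

\subsection{The reflection lemma}

Let $\cC$ be one of the categories $\cC(H,\alpha,v)$, and let $\theta$ be a
homomorphism from the group of Mukai vectors to $\R$. We write $\theta(E)$ for
$\theta(v(E))$. An object $E\in\cC$ is \emph{$\theta$-semistable} if
$\theta(E)=0$ and $\theta(F)\le0$ for all subobjects $F$ of $E$ in $\cC$.

Let $G$ be a simple object of $\cC$ such that $g=v(G)$ has negative square. Put
$$
p=\begin{cases}g&\text{if }\langle g^2\rangle=-2,\\
g+v(G(K))&\text{if }\langle g^2\rangle=-1,\end{cases}
\qquad R(w)=w+\langle w,g\rangle p .
$$
Then $R$ is an isometric involution, and $R(g)=-g$ modulo torsion.

\begin{lem}\label{lem:refl}
If $E\in\cC$ is $\theta$-semistable and $\theta(g)\ne0$, then $\cC$ contains a
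$(\theta\circ R)$-semistable object with Mukai vector $R(v(E))$.
\end{lem}

\begin{proof}
(Step 1) We choose $P\in\cC$ with $v(P)=p$ as follows.
\begin{itemize}
\item If $\langle g^2\rangle=-2$, then $\chi(G,G)=2$ forces $G\cong G(K)$.
Take $P=G$.
\item If $\langle g^2\rangle=-1$ and $K\ne0$, then $\rk G$ is odd, so
$G\not\cong G(K)$. Take $P=G\oplus G(K)$.
\item If $\langle g^2\rangle=-1$ and $K=0$, then $\dim\Ext^1(G,G)=1$.
Take for $P$ the non-split extension of $G$ by $G$.
\end{itemize}
In each case $P(K)\cong P$, so $\Ext^i(P,N)$ is dual to $\Ext^{2-i}(N,P)$ for
all $N$. For $G'=G,G(K)$, both $\Hom(P,G')$ and $\Hom(G',P)$ have dimension $1$,
and $\chi(P,G')=2$. Hence $\Ext^1(P,G')=0$.
Let $\cS\subset\cC$ consist of the objects all of whose composition factors are
$G$ or $G(K)$. It follows that, for $S\in\cS$,
$$
\Ext^1(P,S)=\Ext^1(S,P)=0,\qquad
\dim\Hom(P,S)=\dim\Hom(S,P)=\operatorname{length}S .
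$$

(Step 2) For $N\in\cC$, let $N_\cS$ be the largest subobject and $N^\cS$ the
largest quotient of $N$ lying in $\cS$. Put $N^+=N/N_\cS$ and
$N^-=\ker(N\to N^\cS)$. We claim that
\begin{equation}\label{eq:pm}
\Ext^1(P,N)=0\quad\Longrightarrow\quad v(N^+)=R(v(N^-)).
\end{equation}
The conclusion says that $v(N_\cS)-v(N^\cS)=\chi(G,N^-)\,p$.

Suppose $G\cong G(K)$, and let $a,b$ be the lengths of $N_\cS,N^\cS$. Then
$\chi(P,N)=a+b$, so $\chi(P,N^-)=a-b$. Thus
$(a-b)g=\chi(P,N^-)g=\chi(G,N^-)p$, as required.
Otherwise $P=G\oplus G(K)$ and $\cS$ is semisimple. Write
$N_\cS=G^{a_0}\oplus G(K)^{a_1}$ and $N^\cS=G^{b_0}\oplus G(K)^{b_1}$. Then
$a_0+b_1=\chi(G,N)=\chi(G(K),N)=a_1+b_0$. Subtracting $\chi(G,N^\cS)=b_0+b_1$
gives $\chi(G,N^-)=a_0-b_0=a_1-b_1$. This proves \eqref{eq:pm}.

(Step 3) Put $\theta'=\theta\circ R$, so that $\theta'(g)=-\theta(g)$.
Suppose $\theta(g)<0$. Then $E^\cS=0$. The universal extension
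$$
0\to E\to N\to\Ext^1(P,E)\otimes_kP\to0
$$
has $\Ext^1(P,N)=0$ and $N^-=E$. So $v(N^+)=R(v(E))$.
Let $F/N_\cS$ be a subobject of $N^+$. Enlarging $F$ by $(N/F)_\cS$ does not
decrease $\theta'$, so to prove $\theta'(F/N_\cS)\le0$ we may assume
$\Hom(P,N/F)=0$. Then $\Ext^1(P,F)=0$. Since $F^+=F/N_\cS$ and $F^-\subset E$,
\eqref{eq:pm} gives $\theta'(F/N_\cS)=\theta(F^-)\le0$.
Thus $N^+$ is $\theta'$-semistable.

The case $\theta(g)>0$ is dual. Here $E_\cS=0$, and the universal extension
$0\to P^m\to N\to E\to0$ has $\Ext^1(N,P)=0$ and $N^+=E$.
To prove $\theta'(F)\le0$ for a subobject $F\subset N^-$, we may replace $F$ by
$F^-$, and so assume $\Hom(F,P)=0$. Then $Q=N/F$ has $\Ext^1(Q,P)=0$ and
$Q^-=N^-/F$, and $Q^+$ is a quotient of $E$. By \eqref{eq:pm},
$\theta'(N^-/F)=\theta(Q^+)\ge0$. Thus $N^-$ is $\theta'$-semistable.
\end{proof}

From now on $v$ is primitive of rank $r>0$. Call $\theta$ \emph{$v$-generic} if
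its kernel is $\Z v+\Z(0,K,0)$. Such a $\theta$ vanishes on no vector of rank
strictly between $0$ and $r$.

\begin{prop}\label{prop:theta}
Let $\theta$ and $\eta$ be $v$-generic. If $\cC$ contains a $\theta$-semistable
object with Mukai vector $v$, then it contains an $\eta$-semistable one.
\end{prop}

\begin{proof}
We use induction on $r$. If the given object is simple in $\cC$, it is
$\eta$-semistable. So assume that it is not.

Suppose first that $\langle v,g\rangle<0$, where $g=v(G)$ for a simple
$G\in\cC$. Then $\chi(G,G')>0$ for some composition factor $G'$ of the given
object. Hence $G'$ is $G$ or $G(K)$, so $\langle g^2\rangle<0$ and $\rk G<r$.
In particular $\theta(g),\eta(g)\ne0$. By Lemma \ref{lem:refl}, $\cC$ contains a
$(\theta\circ R)$-semistable object with vector $R(v)$. This vector is primitive
of rank less than $r$, and $\theta\circ R$ and $\eta\circ R$ are generic for it.
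By induction there is an $(\eta\circ R)$-semistable object with vector $R(v)$.
A second application of Lemma \ref{lem:refl} finishes this case.

We may now assume $\langle v,v(A)\rangle\ge0$ for all $A\in\cC$.
For $E\in\cC$ with $v(E)=v$, let $m(E)$ be the maximum of $\eta$ on the
subobjects of $E$. By Lemma \ref{lem:finite} we can choose $E$ with $m(E)$
minimal. Suppose $m(E)>0$. Let $A\subset E$ attain the maximum, and put $B=E/A$.
By genericity, $\eta<0$ on the non-zero subobjects of $B$, and $\eta<m(E)$ on the
proper subobjects of $A$. In an extension
$$
0\to B\to E'\to A\to0,
$$
a subobject with $\eta\ge m(E)$ must therefore map isomorphically onto $A$.
By minimality every such extension splits, so $\Ext^1(A,B)=0$.

Hence $a=v(A)$ and $b=v(B)$ satisfy $\langle a,b\rangle\le0$. As
$\langle v,a\rangle,\langle v,b\rangle\ge0$, we get
$\langle a^2\rangle,\langle b^2\rangle\ge0$. So
$u=a/\rk A-b/\rk B=(0,\xi,c)$ has $(\xi^2)=\langle u^2\rangle\ge0$, while
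$(\xi,H)=0$. By the Hodge index theorem $\xi=0$, which forces
$\langle a^2\rangle=\langle a,b\rangle=0$. Then $-c\rk A=\langle u,a\rangle=0$.
So $a$ is numerically proportional to $v$, contradicting $\eta(a)>0$.
Thus $m(E)=0$, and $E$ is $\eta$-semistable.
\end{proof}

\subsection{Change of polarization}

\begin{prop}\label{prop:indep}
The following conditions on a rational ample class $H$ are equivalent, and they
do not depend on $H$.
\begin{enumerate}
\item[(a)] For some $\alpha$, there is an $(H,\alpha)$-stable sheaf with Mukai
vector $v$.
\item[(b)] For every $\alpha$, there is an $(H,\alpha)$-semistable sheaf with
Mukai vector $v$.
\item[(c)] For some (equivalently, every) $\alpha$ and $v$-generic $\theta$, the
category $\cC(H,\alpha,v)$ contains a $\theta$-semistable object with Mukai
vector $v$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $H$. The finitely many non-zero affine functions
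$\alpha\mapsto\nu_\alpha(w)-\nu_\alpha(v)$, $w\in W(\{H\})$, cut $\Num(X)_\R$
into open chambers. On a chamber, semistability of sheaves with vector $v$ is
constant and coincides with stability. Let $\alpha$ be in the closure of a
chamber, and let $\beta$ be a very general point of that chamber. Then
$$
\theta_\beta(w)=\chi(w)+(c_1(w),\beta)-\nu_\beta(v)\rk w
$$
is $v$-generic. A sheaf with vector $v$ is $(H,\beta)$-semistable exactly when it
is a $\theta_\beta$-semistable object of $\cC(H,\alpha,v)$. By
Proposition \ref{prop:theta}, condition (c) for $(\alpha,\theta)$ thus holds if
and only if there is an $(H,\beta)$-semistable sheaf with vector $v$.
Since $\Num(X)_\R$ is connected, (c) is independent of $\alpha$ and $\theta$.
Now (a)$\Rightarrow$(c)$\Rightarrow$(b) is clear, and (b)$\Rightarrow$(a) follows
by taking $\alpha$ in a chamber.

Next let $I$ be a segment joining two rational ample classes. Subdivide it at the
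finitely many (rational) points where $\mu(w)=\mu(v)$ for some $w\in W(I)$ such
that this equality does not hold on all of $I$. Let $J$ be one of the resulting
closed intervals, $H_0$ an endpoint of $J$, and $H$ a rational interior point.
It suffices to compare $H$ with $H_0$.

Let $E$ be torsion free with $v(E)=v$. By Grothendieck's lemma
\cite[Lem.~1.7.9]{HL}, the saturated subsheaves of $E$ whose slope for a given
polarization is bounded below form a bounded family. Apply this at both ends of
$I$. It shows that the locus in $I$ where $E$ is $\mu$-semistable is defined by
finitely many linear inequalities. If non-empty, it is a closed interval whose
endpoints are subdivision points or ends of $I$. So the following are equivalent:
\begin{itemize}
\item $E$ is $\mu_H$-semistable;
\item $E$ is $\mu$-semistable on all of $J$;
\item $E$ is $\mu_{H_0}$-semistable, and $\mu_H(F)\le\mu_H(E)$ for every
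$F\subset E$ with $\mu_{H_0}(F)=\mu_{H_0}(E)$.
\end{itemize}
When they hold, $\mu_H(F)=\mu_H(E)$ implies $\mu_{H_0}(F)=\mu_{H_0}(E)$, by
linearity on $J$. Hence $(H,\alpha)$-(semi)stability of $E$ is (semi)stability
for the lexicographic triple $(\mu_{H_0},\mu_H,\nu_\alpha)$. Since
$\nu_{\alpha+nH}=\nu_\alpha+n\mu_H$ and $W(I)$ is finite, this is
$(H_0,\alpha+nH)$-(semi)stability for $n\gg0$, uniformly in $E$.
So (a) for $H$ implies (a) for $H_0$, and (b) for $H_0$ implies (b) for $H$.
\end{proof}

We say that $v$ is \emph{realized} if these conditions hold. For general $H$,
(a) and (b) show that $M_H(v)\ne\emptyset$ if and only if $v$ is realized.

\begin{cor}\label{cor:moves}
Each of the following operations takes realized vectors $v=(r,L,\frac s2)$ to
realized vectors, and so does its inverse.
\begin{enumerate}
\item[(T)] $v\mapsto\bigl(r,\,L+rD,\,\frac12(s+2(L,D)+r(D^2))\bigr)$, for
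$D\in\Pic(X)$.
\item[(R)] $v\mapsto\bigl(-s,\,L+\frac{r+s}2K,\,-\frac r2\bigr)$, provided that
$s<0$, that $L$ is not torsion, and that $(L,H)=0$ for some ample divisor $H$.
\end{enumerate}
\end{cor}

\begin{proof}
If $E$ is $(H,\alpha)$-stable, then $E(D)$ is $(H,\alpha-D)$-stable. This gives
(T). For (R), choose $\alpha$ with $\nu_\alpha(v)=1$. Then $\cO_X$ is a simple
object of $\cC(H,\alpha,v)$, and (R) is the reflection $R$ for $G=\cO_X$.
A $v$-generic $\theta$ does not vanish on $v(\cO_X)$, so Lemma \ref{lem:refl}
carries condition (c) from $v$ to $R(v)$. The inverse of (R) is again of type (R).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Reduction to rank at most two}

Call two vectors \emph{equivalent} if they are joined by a chain of operations
(T) and (R). These operations preserve primitivity, $\langle v^2\rangle$, $\ell$
and the parity of $r$. For even $r$ they also preserve $L+\frac r2K$ modulo $2$.
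So each of (i)--(iv) depends only on the equivalence class.

\begin{lem}\label{lem:euclid}
Every primitive $v$ of positive rank is equivalent to a vector of rank $1$ or $2$.
\end{lem}

\begin{proof}
Fix $f$ as in Lemma \ref{lem:lattice}~(1) and an ample divisor $H$. Put $d=(L,f)$.

Suppose $d\ne0$. A class $L'$ numerically equal to $L+mf$ has
$({L'}^2)=(L^2)+2md$. If this is sufficiently negative, then $(L',H)$ and
$(L',f)=d$ have opposite signs, so $L'$ is orthogonal to the ample divisor
$|d|H+|(L',H)|f$. Twisting by multiples of $f$ changes $s$ by arbitrary multiples
of $2d$. Take $r'>0$ and $t\gg0$ with $r'\equiv r$ and $t\equiv-s$ modulo $2d$.
Then we can change the pair $(r,s)$ by the chain
$$
(r,s)\overset{\rm(T)}{\longmapsto}(r,-t)\overset{\rm(R)}{\longmapsto}(t,-r)
\overset{\rm(T)}{\longmapsto}(t,-r')\overset{\rm(R)}{\longmapsto}(r',-t).
$$
Indeed, $c_1$ stays in $L+\Z f$ numerically, and at the two steps (R) its square
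is $\langle v^2\rangle-rt$ and $\langle v^2\rangle-r't$. The chain does not
change $d$.

If $r\nmid2d$, we can twist so that $0<2|d|<r$, and then pass to the rank
$r-2|d|$. Neither step changes $\gcd(r,2d)$. Repeating this, we reach the rank
$\gcd(r,2d)$. Starting instead from the pair $(t,-r)$, we obtain:
\begin{equation}\label{eq:gcd}
\text{if $d\ne0$, then $v$ is equivalent to a vector of rank }\gcd(s,2d).
\end{equation}

Now let $v$ have the least rank in its class. Then $r\mid2d$, and after a twist
$2d=r$ or $2d=2r$. The twist of $v$ by $D$ has invariants $d_D=d+r(D,f)$ and
$s_D\equiv s+2(L,D)\bmod r$. If $2d_D\in\{\pm r,\pm2r\}$, then $\gcd(s_D,2d_D)$
divides $2r$ and is at least $r$ by \eqref{eq:gcd}. So $r\mid s_D$.
Taking $D=0$ gives $r\mid s$, and hence $r\mid2(L,D)$ for all these $D$.

If $2d=r$, this applies whenever $(D,f)\in\{0,-1\}$. These $D$ generate
$\Pic(X)$, so $r\mid2L$. If $2d=2r$, it applies whenever $(D,f)\in\{0,-2\}$, so
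$r\mid4L$. As $v$ is primitive, $r$ is then a power of $2$. Hence
\eqref{eq:gcd} gives $r\mid s_D$ also when $(D,f)=1$, where $2d_D=4r$, and again
$r\mid2L$. In both cases $r$ divides $\gcd(2r,2L,r+s)=2$.
\end{proof}

It remains to prove that, for $r\le2$, the vector $v$ is realized exactly in the
cases (i)--(iv). The torsion free sheaves of rank $1$ are the $I_Z(L)$. They are
stable, and $\langle v(I_Z(L))^2\rangle=2\deg Z-1$. This settles $r=1$.

\subsection{The case where $r=2$ and $\ell=2$}

After a twist, $L$ is $0$ or $K$. By primitivity $\chi(v)=1-2m$ is odd, and
$\langle v^2\rangle=8m$. So $m\ge0$ is necessary. For $m\ge0$, consider extensions
\begin{equation}\label{eq:even}
0\to I_Z(L+K)\to E\to I_{Z'}(K)\to0,\qquad \deg Z=m+1,\quad\deg Z'=m.
\end{equation}
They have $v(E)=v$. A subsheaf of rank $1$ with
$(\mu_H,\chi)\ge(0,\frac12-m)$ must map isomorphically onto $I_{Z'}(K)$.
So $E$ is Gieseker stable if \eqref{eq:even} does not split.
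For $m>0$ a non-split extension exists, because
$\chi(I_{Z'}(K),I_Z(L+K))=-2m<0$. This is (ii).

Let $m=0$. The extensions are classified by $H^1(I_x(L))$, where $Z=\{x\}$.
Since $\chi(I_x(L))=h^0(I_x(L))=0$, this group has dimension
$h^2(I_x(L))=h^0(\cO_X(K-L))$. So it is non-zero exactly when $L=K$.
Conversely, a Gieseker semistable $E$ with vector $v$ has $H^0(E)=0$ and
$\chi(E)=1$. So there is a non-zero map $E\to\cO_X(K)$, which is surjective by
semistability. Thus $E$ is a non-split extension \eqref{eq:even}, and $L=K$.
This is (iii).

\subsection{The case where $r=2$ and $\ell=1$}

Here $L$ is not divisible by $2$ in $\Num(X)$, and
$\langle v^2\rangle\equiv(L^2)\bmod4$. We may assume $\langle v^2\rangle\ge-2$.
Choose an ample divisor $H$ with $(L,H)$ odd, and put
$$
\Xi=\{\xi\in L+2\Pic(X)\mid(\xi^2)\ge-4-\langle v^2\rangle\}.
$$
This set is non-empty and $\Xi=-\Xi$. Let $v(E)=v$, and let $F\subset E$ be a
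subsheaf such that $F$ and $E/F$ are torsion free of rank $1$, with colengths
$n_1,n_2$ in their double duals. By \eqref{eq:sum}, $\xi=c_1(F)-c_1(E/F)$ satisfies
\begin{equation}\label{eq:xi}
(\xi^2)=4(n_1+n_2)-4-\langle v^2\rangle,\qquad\text{so that }\xi\in\Xi .
\end{equation}
After a twist, we may assume that $L$ is an element of $\Xi$ of least positive
$H$-degree. Then, for $B\in\Pic(X)$,
\begin{equation}\label{eq:min}
0<(B,H)<(L,H)\quad\Longrightarrow\quad L-2B\notin\Xi .
\end{equation}

We claim that $(L^2)\le0$. Otherwise take $e$ as in Lemma \ref{lem:lattice}~(2),
and put $d=(L,e)$. Then $((L-e)^2)\ge d^2-2d\ge-1$, so this even number is
non-negative. Also $(L-e,e)>0$. Thus $e$ and $L-e$ are non-zero classes in the
closed positive cone, and $0<(e,H)<(L,H)$. Moreover
$((L-2e)^2)\ge d^2-4d\ge-4$, and $((L-2e)^2)\equiv\langle v^2\rangle\bmod4$.
So $L-2e\in\Xi$, contradicting \eqref{eq:min}.

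Let $Z$ have length $n=\frac14((L^2)+4+\langle v^2\rangle)$. An extension
\begin{equation}\label{eq:odd}
0\to\cO_X\to E\to I_Z(L)\to0
\end{equation}
has $v(E)=v$. Such extensions are classified by the dual of $H^1(I_Z(L+K))$.
Since $(L,H)>0$, Riemann--Roch gives
\begin{equation}\label{eq:h1}
h^1(I_Z(L+K))=h^0(I_Z(L+K))+\tfrac14\bigl(\langle v^2\rangle-(L^2)\bigr).
\end{equation}

\begin{lem}
If $\langle v^2\rangle\ge0$, then $v$ is realized.
\end{lem}

\begin{proof}
The number \eqref{eq:h1} is positive, unless $\langle v^2\rangle=(L^2)=0$.
In that case $n=1$ and $|L+K|\ne\emptyset$, and we make it positive by taking $Z$
on a member of $|L+K|$. So there is a non-split extension \eqref{eq:odd}.

Suppose that a saturated $F\subset E$ of rank $1$ has $\mu_H(F)>(L,H)/2$.
Then $F$ injects into $I_Z(L)$, so $B=L-c_1(F)$ is zero or effective, and
$(B,H)<(L,H)/2$. By \eqref{eq:xi} and \eqref{eq:min}, $B=0$. Thus $I_Z(L)/F$ has
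finite length, and $\Ext^1(I_Z(L),\cO_X)\to\Ext^1(F,\cO_X)$ is injective.
But this map kills the class of \eqref{eq:odd}, a contradiction.
As $(L,H)$ is odd, $E$ is $\mu_H$-stable.
\end{proof}

This is (i). The next lemma gives (iv) and completes the proof of
Theorem \ref{thm:main}.

\begin{lem}
If $\langle v^2\rangle=-2$, then $v$ is realized if and only if
$L\equiv D+K\bmod2$ for some nodal cycle $D$.
\end{lem}

\begin{proof}
Here $(L^2)=-2$, $n=0$ and $\chi(v)=1$. Suppose that $v$ is realized. By
Proposition \ref{prop:indep} there is a Gieseker $H$-semistable $E$ with
$v(E)=v$, and it is $\mu_H$-stable. As $H^2(E)=0$, it has a non-zero section.
The saturation $F$ of this section has $c_1(F)$ zero or effective, and
$\mu_H(F)<(L,H)/2$. By \eqref{eq:xi} and \eqref{eq:min}, $c_1(F)=0$ and
$n_1=n_2=0$. So $E$ is a non-split extension \eqref{eq:odd}, and \eqref{eq:h1}
provides a divisor $D\in|L+K|$.

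If $D=B+B'$ with $B,B'$ effective and non-zero, then \eqref{eq:min} gives
$-2-4(B,B')=((L-2B)^2)<-2$. Hence $(B,B')>0$. It follows that $h^0(\cO_D)=1$, by
Ramanujam's argument \cite{Ra}. Indeed, otherwise some non-zero section of
$\cO_D$ vanishes on a component. Let $B<D$ be a maximal divisor on which it
vanishes, and put $B'=D-B$. We obtain a section of $\cO_{B'}(-B)$ that is non-zero
on every component of $B'$, so $(B,B')\le0$, a contradiction.
Since $\chi(\cO_D)=1$, we get $H^1(\cO_D)=0$. So $D$ is a nodal cycle.

For the converse we follow \cite[Prop.~1.8 and Rem.~2.2]{Y3}. Let $D$ be a nodal
cycle with $L\equiv D+K\bmod2$. As $\chi(\cO_X(D))=0$ and $D$ is effective,
$H^1(\cO_X(D))\ne0$. So there is a non-split extension
$$
0\to\cO_X\to E\to\cO_X(D+K)\to0,
$$
and $v(E)$ is a twist of $v$. We first show that $h^0(E)=1$. Since
$H^0(\omega_D)=0$, we have $H^0(\cO_X(D+K))\cong H^0(\cO_X(K))$. This vanishes if
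$K\ne0$. If $K=0$, it is spanned by the equation of $D$. The obstruction to
lifting this section to $E$ is the image of the extension class under
$H^1(\cO_X(-D))\to H^1(\cO_X)$, and this map is injective because $h^0(\cO_D)=1$.
So $h^0(E)=1$ in both cases.

After subtracting a scalar, an endomorphism of $E$ therefore factors through a
map $\cO_X(D+K)\to E$. Such a map is zero, since the extension does not split and
$(D,H)>0$. Thus $\Hom(E,E)=k$.

Suppose that $0\to F\to E\to Q\to0$ is exact, with $F,Q$ torsion free of rank $1$
and $\mu_H(F)>\mu_H(Q)$. Then $\Ext^2(Q,F)=0$ by Serre duality. Since
$\Hom(E,E)=k$, we also have $\Hom(Q,F)=0$ and $\Ext^1(Q,F)\ne0$.
So $\chi(Q,F)<0$, and
$$
-2=\langle v(F)^2\rangle+\langle v(Q)^2\rangle-2\chi(Q,F)\ge-1-1+2,
$$
which is absurd. As $(D,H)$ is odd, $E$ is $\mu_H$-stable. So $v$ is realized.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} P.~Baumann and J.~Kamnitzer,
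\emph{Preprojective algebras and MV polytopes}, arXiv:1009.2469.

\bibitem{BaM} A.~Bayer and E.~Macr\`\i,
\emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones,
Lagrangian fibrations}, Invent. Math. \textbf{198} (2014), 505--590.

\bibitem{BM} E.~Bombieri and D.~Mumford,
\emph{Enriques' classification of surfaces in char.~$p$, III},
Invent. Math. \textbf{35} (1976), 197--232.

\bibitem{Bo} A.~Bottini,
\emph{Stable sheaves on K3 surfaces via wall-crossing}, arXiv:2103.09661.

\bibitem{CS} J.~H.~Conway and N.~J.~A.~Sloane,
\emph{Sphere packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{CD} F.~Cossec and I.~Dolgachev,
\emph{Enriques surfaces I}, Progr. Math. \textbf{76}, Birkh\"auser, 1989.

\bibitem{Ha} M.~Hauzer,
\emph{On moduli spaces of semistable sheaves on Enriques surfaces},
Ann. Polon. Math. \textbf{99} (2010), 305--321.

\bibitem{HL} D.~Huybrechts and M.~Lehn,
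\emph{The geometry of moduli spaces of sheaves}, 2nd ed.,
Cambridge Univ. Press, 2010.

\bibitem{I} L.~Illusie,
\emph{Complexe de de Rham--Witt et cohomologie cristalline},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem{Kac} V.~Kac,
\emph{Infinite root systems, representations of graphs and invariant theory},
Invent. Math. \textbf{56} (1980), 57--92.

\bibitem{Kim1} H.~Kim,
\emph{Exceptional bundles on nodal Enriques surfaces},
Manuscripta Math. \textbf{82} (1994), 1--13.

\bibitem{Kim2} H.~Kim,
\emph{Stable vector bundles of rank two on Enriques surfaces},
J. Korean Math. Soc. \textbf{43} (2006), 765--782.

\bibitem{Lie} C.~Liedtke,
\emph{Arithmetic moduli and lifting of Enriques surfaces}, arXiv:1007.0787.

\bibitem{MW} K.~Matsuki and R.~Wentworth,
\emph{Mumford--Thaddeus principle on the moduli space of vector bundles on an
algebraic surface}, Internat. J. Math. \textbf{8} (1997), 97--148.

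\bibitem{N} H.~Nuer,
\emph{A note on the existence of stable vector bundles on Enriques surfaces},
arXiv:1406.3328.

\bibitem{NY} H.~Nuer and K.~Yoshioka,
\emph{MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques
surface}, arXiv:1901.04848.

\bibitem{Ra} C.~P.~Ramanujam,
\emph{Remarks on the Kodaira vanishing theorem},
J. Indian Math. Soc. \textbf{36} (1972), 41--51.

\bibitem{SY} Y.~Sekiya and K.~Yamaura,
\emph{Tilting theoretical approach to moduli spaces over preprojective algebras},
arXiv:1008.4451.

\bibitem{Y1} K.~Yoshioka,
\emph{Twisted stability and Fourier--Mukai transform I},
Compositio Math. \textbf{138} (2003), 261--288.

\bibitem{Y2} K.~Yoshioka,
\emph{A note on stable sheaves on Enriques surfaces}, arXiv:1410.1794.

\bibitem{Y3} K.~Yoshioka,
\emph{A note on stable sheaves on Enriques surfaces II}, arXiv:1605.03139.

\end{thebibliography}

\end{document}
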